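\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pg}{\mathfrak{pg}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hr}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\und}[1]{\underline{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rp}{Rep}
\DeclareMathOperator{\Tr}{Tr}
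\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dunkl operators and the cyclic quiver]{An elementary proof of Gordon's
theorem on rational Cherednik algebras and the cyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon proved that, for every value of the parameters, the spherical rational
Cherednik algebra of $S_n\wr C_\ell$ is a quantum Hamiltonian reduction of the
differential operators on a space of framed representations of the cyclic
quiver. We give a short elementary proof. The image of the radial part map is
found by showing that the matrix of partial derivatives acts on vector--valued
semiinvariants as a Dunkl operator. The kernel is found from trace identities.
The proof does not use the geometry of the moment map, resolutions of
singularities, or the cases $n=1$ and $\ell=1$.
\end{abstract}

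\maketitle

\section{Introduction}

\subsection{}
Let $\Gamma_n=S_n\wr C_\ell$ act on its reflection representation $\h=\C^n$.
The variety $(\h\oplus\h^*)/\Gamma_n$ has two natural families of
quantisations. As a quotient by a finite group it is quantised by spherical
rational Cherednik algebras. As a quiver variety it is quantised by Hamiltonian
reductions of a ring of differential operators. Etingof and Ginzburg predicted
that the families agree, \cite[Conjecture 11.22]{EG}, and Gordon proved this in
\cite{G}, building on work of Oblomkov, \cite{Ob}. The result makes
$D$--module methods available for these Cherednik algebras. The purpose of this
note is to prove it by linear algebra and classical invariant theory.

\subsection{}
The statement involves the following spaces. Write $Q$ for the oriented cycle
with vertex set $\Z/\ell\Z$, and $Q_\infty$ for $Q$ together with an extra
vertex $\infty$ and an arrow $\infty\to0$. The dimension vector $n\delta$ is
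$n$ at each vertex of $Q$, and $\ep$ extends it by $1$ at $\infty$. The group
$G=GL_n(\C)^\ell$ acts on the representation space $\rp(Q_\infty,\ep)$ by
change of basis. Its quotient $PG$ by the scalars acts on
$\XX=\rp(Q,n\delta)\times\mathbb{P}^{n-1}$.

\subsection{}
We write $D(Z)$ for the algebra of differential operators on a smooth affine
variety $Z$, and $D(\XX,nk)$ for the global differential operators on $\XX$
with twist $nk\in\C$. The Lie algebras $\g$ and $\pg$ of $G$ and $PG$ act
through mappings
$$\hat\tau:\g\longrightarrow D(\rp(Q_\infty,\ep)),\qquad
\tau:\pg\longrightarrow D(\XX,nk).$$

\subsection{}\label{statement}
Each $(k,c)\in\C\times\C^{\ell-1}$ determines a spherical Cherednik algebra
$U_{k,c}$ for $\Gamma_n$, and characters $\chi_{k,c}$ of $\g$ and $\chi_c$ of
$\pg$. The definitions are in \ref{cherednik}--\ref{diffops}. The characters
are those of \cite{G}. The labelling of the Cherednik algebras printed there
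needs a linear correction, which is explained in \ref{normalisation}.

\begin{thm}[Gordon]
Put $I_{k,c}=D(\rp(Q_\infty,\ep))(\hat\tau-\chi_{k,c})(\g)$ and
$I_c=D(\XX,nk)(\tau-\chi_c)(\pg)$. Then, for every $(k,c)$,
$$\left(\frac{D(\rp(Q_\infty,\ep))}{I_{k,c}}\right)^G\cong
\left(\frac{D(\XX,nk)}{I_c}\right)^{PG}\cong U_{k,c}$$
as algebras.
\end{thm}

The first isomorphism is formal. For the second we use, as Oblomkov and Gordon
do, the radial part map $\RR_{k,c}$ along a slice of diagonal matrices. Its
kernel and its image each come from one calculation.
\begin{enumerate}
\item The moment map equation $[X,Y]+vj=0$ makes $X$ and $Y$ commute inside
traces. The identity $\bigwedge^{n+1}\C^n=0$ then gives a spanning set of the
classical reduction which restricts to a basis of
$\C[\h\oplus\h^*]^{\Gamma_n}$. This is Proposition \ref{classical}, and it
determines the kernel.
\item On semiinvariant row vectors, $X$ and the matrix of partial derivatives
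act on the $a$--th entry as the coordinate $x_a$ and the Dunkl operator $T_a$.
So each generator $\sum_a x_a^pT_a^q$ of $U_{k,c}$, multiplied by $k$, is the
radial part of an explicit operator. This is Lemma \ref{key}, and it determines
the image if $k\neq0$. The case $k=0$ follows by specialisation.
\end{enumerate}
Beyond textbook facts, the proof quotes two results: the Dunkl representation
with its PBW theorem, and the generation of quiver invariants by traces.

\subsection{}
Oblomkov's theorem, which is the main input to \cite{G}, is recovered as a
corollary in Section 4.

\subsection{}
The original proof finds the image in \cite{Ob} by two localisations, which
reduce the problem to the theorems of Etingof and Ginzburg for $\ell=1$,
\cite{EG}, and of Holland for $n=1$, \cite{H}. It finds the kernel in \cite{G}
from the flatness of the moment map, the reducedness of its zero fibre and the
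decomposition theorem for quiver varieties, \cite{CB1,CB2,GG}. The theorem was
extended to all affine quivers in \cite{EGGO}, and Losev reproved it in that
generality by quantising symplectic resolutions, \cite{L}. Both papers again
rely on the geometry of the moment map. Radial parts for polar representations
are studied through rank one slices in \cite{BLNS}. None of these results is
needed below. On the other hand, we treat only the cyclic quiver.

Both of our calculations have antecedents. In the first, the vanishing of the
framed invariants is proved by the trace argument in Nakajima's book,
\cite[Chapter 2]{N}. The basis of products of at most $n$ power sums, and its
use together with the fundamental trace identity, are due to Domokos, who
applied them to commuting matrices, \cite[Section 2]{D}; see also \cite{Va}.
The second calculation is a quantum version of the description of
Calogero--Moser matrices by the action of $x_1$ and $y_1$ on
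$\Gamma_{n-1}$--invariants, \cite[Section 11]{EG}, \cite{CS}. Quantum Lax
matrices are obtained from Dunkl operators in this way in \cite{SV,Ch}, and Oda
has radial part formulas of a similar kind for real semisimple groups,
\cite{Od}. For $\ell=1$, operators like our $D_{p,q}$, and their
proportionality to traces, appear in \cite{GRZ,HLYZ}. What we add is the radial
part formula of Lemma \ref{key} for the cyclic quiver, and the observation that
these two calculations suffice for the whole theorem.

\section{Quivers}

\subsection{}
Throughout, $n\geq2$, $\ell\geq1$ and $\eta=\exp(2\pi\sqrt{-1}/\ell)$. The
indices $a,b$ run from $1$ to $n$. The indices $r,s$ label vertices of $Q$ and
are read modulo $\ell$, including in Kronecker deltas.

\subsection{}
Abbreviate $R=\rp(Q_\infty,\ep)$ and put $V_r=\C^n$. A point of $R$ is a tuple
$(X_0,\ldots,X_{\ell-1},v)$ with $X_r:V_{r+1}\to V_r$ and $v\in V_0$. An
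element $g=(g_r)\in G$ sends $X_r$ to $g_rX_rg_{r+1}^{-1}$ and $v$ to $g_0v$.

\subsection{}\label{slice}
Let $\hr$ be the set of $x\in\h$ for which $x_1^\ell,\ldots,x_n^\ell$ are
distinct and non--zero. With $\mathbf{1}=(1,\ldots,1)^t$, set
$$\und x=(\diag(x),\ldots,\diag(x),\mathbf{1})\in R.$$
We identify $\hr$ with the slice $\cS=\{\und x:x\in\hr\}$.

\begin{lem}
The mapping $\pi:G\times\hr\to R$, $(g,x)\mapsto g\cdot\und x$, is \'etale.
\end{lem}

\begin{proof}
Both varieties are smooth of dimension $\ell n^2+n$. By equivariance it is
enough to show that $d\pi$ is injective at $(1,x)$. A vector
$(\xi,z)\in\g\oplus\h$ in its kernel satisfies $\xi_0\mathbf{1}=0$ and
$$x_b(\xi_r)_{ab}-x_a(\xi_{r+1})_{ab}+\delta_{ab}z_a=0$$
for all $r,a,b$. For $a\neq b$, going once round the cycle gives
$(x_a^\ell-x_b^\ell)(\xi_r)_{ab}=0$, so each $\xi_r$ is diagonal. For $a=b$,
summing over $r$ gives $z_a=0$, and then all the $\xi_r$ are equal. Finally
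$\xi_0\mathbf{1}=0$ forces $\xi=0$.
\end{proof}

\subsection{}\label{powersums}
Write $\C[\h\oplus\h^*]=\C[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The group
$\Gamma_n$ is generated by $S_n$, which permutes the indices, and by elements
$\sigma_a$, which multiply $x_a$ by $\eta$ and $y_a$ by $\eta^{-1}$ and fix the
other variables. Put $B=\C[\h\oplus\h^*]^{\Gamma_n}$, graded by degree in the
$y_a$. Let
$$\Lambda=\{(p,q)\in\Z_{\geq0}^2\setminus\{(0,0)\}:p\equiv q \bmod \ell\},
\qquad P_{p,q}=\sum_a x_a^py_a^q.$$

\begin{lem}[{cf.\ \cite[Theorem 2.1]{D}}]
The products $P_{\alpha_1}\cdots P_{\alpha_d}$, indexed by the multisets
$\{\alpha_1,\ldots,\alpha_d\}$ in $\Lambda$ with $0\leq d\leq n$, form a basis
of $B$.
\end{lem}

\begin{proof}
The same multisets index a basis of $B$ consisting of the $S_n$--orbit sums of
the monomials $\prod_{a\leq d}x_a^{p_a}y_a^{q_a}$, where
$\alpha_a=(p_a,q_a)$. The product $P_{\alpha_1}\cdots P_{\alpha_d}$ is a
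positive multiple of the corresponding orbit sum, plus orbit sums with smaller
$d$.
\end{proof}

\subsection{}\label{classical}
A covector on $R$ has the form $\sum_r\Tr(Y_r\,dX_r)+j\,dv$, with
$Y_r:V_r\to V_{r+1}$ and $j\in V_0^*$. Regard $X=\sum X_r$ and $Y=\sum Y_r$ as
endomorphisms of $V=\bigoplus V_r$, and $v$ and $j$ as elements of $V$ and
$V^*$. The value of this covector on the vector field of $\xi\in\g$ is
$\Tr(\xi\mu)$, where
$$\mu=[X,Y]+vj$$
is the moment map. Let $A$ be the quotient of $\C[T^*R]$ by the ideal generated
by the entries of $\mu$. It is graded by degree in $(Y,j)$. We do not need to
know that it is reduced.

For $(x,y)\in\h\oplus\h^*$, let $\iota(x,y)$ be the covector at $\und x$ with
$Y_r=\ell^{-1}\diag(y)$ for all $r$ and $j=0$. As $\mu\circ\iota=0$, pulling
back along $\iota$ gives a graded homomorphism
$\rho:A^G\to\C[\h\oplus\h^*]$.

\begin{prop}
The homomorphism $\rho$ is injective and its image is $B$.
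\end{prop}

\begin{proof}
We calculate with matrices over $A$, so that $[X,Y]=-vj$.

\emph{Step 1: $jwv=0$ for every word $w$ in $X$ and $Y$, including the empty
word.} Assume this for all shorter words. Since
$jw'[X,Y]w''v=-(jw'v)(jw''v)$, the element $jwv$ does not change when the
letters of $w$ are permuted. So if $w$ has $p$ letters $X$ and $q$ letters $Y$,
then
$$0=\Tr([X^{p+1},Y]Y^q)=-\sum_{t=0}^p jX^{p-t}Y^qX^tv=-(p+1)\,jwv.$$

\emph{Step 2: generators.} Let $1_r$ be the projection of $V$ onto $V_r$. For
any word $w'$, the vector $1_rw'v$ is either $w'v$ or $0$. Hence
$$\Tr(1_rw'[X,Y]w'')=-jw''1_rw'v=0$$
by Step 1, and $\Tr(1_rw)$ does not depend on the order of the letters of $w$.
If $w$ is not empty, it does not depend on $r$ either, because
$\Tr(1_rXw')=\Tr(1_{r+1}w'X)$ and $\Tr(1_rYw')=\Tr(1_{r-1}w'Y)$.

By \cite[Theorem 1]{LP}, the polynomial functions on a representation space of
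a quiver which are invariant under change of basis are generated by the traces
along oriented cycles. We apply this to $T^*R$, a representation space of the
double of $Q_\infty$. The group $GL_1$ at $\infty$ imposes no extra condition,
since it acts in the same way as the scalars in $G$. As $G$ is reductive, these
traces generate $A^G$. A cycle through $\infty$ gives a product of elements
$jwv$, which is zero. Therefore $A^G$ is generated by the elements
$$t_{p,q}=\Tr(1_0X^pY^q),\qquad(p,q)\in\Lambda.$$

\emph{Step 3: products of at most $n$ generators span $A^G$.} For
$\alpha=(p,q)\in\Lambda$, let $M_\alpha$ be the $n\times n$ matrix by which
$X^pY^q$ acts on $V_0$. By Step 2, the trace of a product of such matrices is
$t_\gamma$, where $\gamma\in\Lambda$ is the sum of their indices. The
antisymmetriser is zero on $V_0^{\otimes(n+1)}$. Composing it with
$M_{\alpha_1}\otimes\cdots\otimes M_{\alpha_{n+1}}$ and taking the trace gives
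$$\sum_{\nu\in S_{n+1}}\sgn(\nu)\prod_{O}t_{\sum_{i\in O}\alpha_i}=0,$$
where $O$ runs over the orbits of $\nu$ on $\{1,\ldots,n+1\}$. The term $\nu=1$
is $t_{\alpha_1}\cdots t_{\alpha_{n+1}}$, and every other term has at most $n$
factors. So any product of more than $n$ generators can be shortened.

Finally, $\rho(t_{p,q})=\ell^{-q}P_{p,q}$. Thus, up to non--zero scalars,
$\rho$ sends the spanning family of Step 3 term by term to the basis of Lemma
\ref{powersums}. This proves both assertions.
\end{proof}

\section{Differential operators}

\subsection{Rational Cherednik algebras}\label{cherednik}
For $a\neq b$, let $s_{ab}\in S_n$ be the transposition and put
$s_{ab}^{(m)}=s_{ab}\sigma_a^m\sigma_b^{-m}$. This element sends $x_a$ to
$\eta^mx_b$ and $y_a$ to $\eta^{-m}y_b$. Let $k\in\C$ and
$c=(c_1,\ldots,c_{\ell-1})\in\C^{\ell-1}$. The algebra $H_{k,c}$ is the
quotient of $\C\langle x_1,\ldots,x_n,y_1,\ldots,y_n\rangle*\Gamma_n$ by the
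relations $[x_a,x_b]=[y_a,y_b]=0$ and
$$[y_a,x_a]=1-k\sum_{b\neq a}\sum_{m=0}^{\ell-1}s_{ab}^{(m)}
-\sum_{m=1}^{\ell-1}c_m\sigma_a^m,\qquad
[y_a,x_b]=k\sum_{m=0}^{\ell-1}\eta^{-m}s_{ab}^{(m)}\quad(a\neq b).$$

\subsection{The spherical algebra}\label{spherical}
Put $e=|\Gamma_n|^{-1}\sum_{\gamma\in\Gamma_n}\gamma$ and
$U_{k,c}=eH_{k,c}e$. We filter every space of differential operators by order,
and write $\partial_a=\partial/\partial x_a$.

We recall the Dunkl representation and the PBW theorem; see \cite{DO} and
\cite[Theorem 1.3 and Proposition 4.5]{EG}. There is an embedding
$H_{k,c}\to D(\hr)*\Gamma_n$ which is the identity on the $x_a$ and on
$\Gamma_n$, and which sends $y_a$ to
\begin{equation}\label{dunkl}
T_a=\partial_a-k\sum_{b\neq a}\sum_{m=0}^{\ell-1}
\frac{1}{x_a-\eta^mx_b}\,(1-s_{ab}^{(m)})
-\sum_{m=1}^{\ell-1}\frac{c_m}{(1-\eta^m)x_a}\,(1-\sigma_a^m).
\end{equation}
Letting $U_{k,c}$ act on invariant functions gives an embedding
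$\theta_{k,c}:U_{k,c}\to D(\hr)^{\Gamma_n}$, and
\begin{equation}\label{pbw}
\gr(\im\theta_{k,c})=B.
\end{equation}

For $(p,q)\in\Lambda$, let $L_{p,q}=\theta_{k,c}(e\sum_ax_a^py_a^q)$. This
operator depends polynomially on $k$ and has principal symbol $P_{p,q}$. By
\eqref{pbw} and Lemma \ref{powersums}, the $L_{p,q}$ generate
$\im\theta_{k,c}$.

\subsection{Rings of differential operators}\label{diffops}
For $\xi\in\g$, let $\hat\tau(\xi)$ be the vector field on $R$ with flow
$\exp(t\xi)$. In particular $\hat\tau(\id)$ is the Euler operator
$\EE=\sum_av_a\,\partial/\partial v_a$. Put
$$\lambda_r=\frac1\ell\Bigl(1-\sum_{m=1}^{\ell-1}\eta^{mr}c_m\Bigr),$$
so that $\sum_r\lambda_r=1$, and define characters of $\g$ by
$$\chi_k(\xi)=k\Tr\xi_0,\qquad
\chi_c(\xi)=\sum_r(\lambda_r-\delta_{r0})\Tr\xi_r,\qquad
\chi_{k,c}=\chi_k+\chi_c.$$
Since $\chi_c(\id)=0$, the character $\chi_c$ descends to $\pg$. The left ideal
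$I_{k,c}$ is $G$--stable and $G$ is reductive, so
$(D(R)/I_{k,c})^G=D(R)^G/I_{k,c}^G$. This is a quotient algebra of $D(R)^G$,
because invariant operators commute with $\hat\tau(\g)$.

The usual description of twisted differential operators on projective space
reads
$$D(\XX,nk)=D(R)^{\C^*}/(\EE-nk),$$
where $\C^*\subset G$ is the group of scalars. The mapping $\tau$ is induced by
$\hat\tau-\chi_k$, which sends $\id$ to $\EE-nk$.

\begin{lem}
The algebras $(D(R)/I_{k,c})^G$ and $(D(\XX,nk)/I_c)^{PG}$ are isomorphic.
\end{lem}

\begin{proof}
The generators of $I_{k,c}$ have weight zero for $\C^*$, so
$I_{k,c}^{\C^*}=D(R)^{\C^*}(\hat\tau-\chi_{k,c})(\g)$. This left ideal contains
the central element $\EE-nk$, and its image in $D(\XX,nk)$ is $I_c$. Hence
$(D(R)/I_{k,c})^{\C^*}=D(\XX,nk)/I_c$. Now take $PG$--invariants. On both sides
the product is induced from $D(R)^G$.
\end{proof}

\subsection{Radial parts}\label{radial}
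Write $\chi=\chi_{k,c}$. By Lemma \ref{slice}, differential operators on $R$
lift uniquely along $\pi$. Identifying $U(\g)$ with the left invariant
operators on $G$, we obtain an algebra homomorphism
$$\RR'_{k,c}:D(R)^G\longrightarrow D(G\times\hr)^G=U(\g)\otimes D(\hr)
\xrightarrow{\ \chi\otimes1\ }D(\hr).$$

To compute it, fix a point of $\cS$. Let $\cF$ be the space of germs at that
point of holomorphic functions $F$ on $R$ such that
$\hat\tau(\xi)F=\chi(\xi)F$ for all $\xi\in\g$. In the local coordinates given
by $\pi$, these are exactly the functions $\exp(\chi(\log g))f(x)$, where
$f=F|_\cS$ is an arbitrary germ. Consequently
\begin{equation}\label{restrict}
(DF)|_\cS=\RR'_{k,c}(D)(F|_\cS)\qquad\text{for }D\in D(R)^G,\ F\in\cF.
\end{equation}

We twist this homomorphism. Put
\begin{equation}\label{beta}
\beta_r=\sum_{t=0}^{\ell-1}t\lambda_{r+t}
=\frac{\ell-1}2+\sum_{m=1}^{\ell-1}\frac{\eta^{mr}c_m}{1-\eta^m},
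\end{equation}
where the second equality uses $\sum_tt\eta^{mt}=\ell/(\eta^m-1)$. Choose a
branch of
$$\psi=\prod_{a<b}(x_a^\ell-x_b^\ell)^{-k-1}\prod_ax_a^{-\beta_0}$$
and set $\RR_{k,c}(D)=\psi^{-1}\circ\RR'_{k,c}(D)\circ\psi$. We have
\begin{equation}\label{gauge}
\psi^{-1}\circ\partial_a\circ\psi=\partial_a-\frac{\beta_0}{x_a}
-(k+1)\ell\sum_{b\neq a}\frac{x_a^{\ell-1}}{x_a^\ell-x_b^\ell}.
\end{equation}
So $\RR_{k,c}$ is again a filtered homomorphism $D(R)^G\to D(\hr)$. For fixed
$D$ and $c$, the operator $\RR_{k,c}(D)$ is a polynomial in $k$.

\subsection{}\label{kernel}
Proposition \ref{classical} gives the kernel of $\RR_{k,c}$ and the symbols of
its image.

\begin{prop}
For all $(k,c)$ we have $\ker\RR_{k,c}=I_{k,c}^G$ and
$\gr(\im\RR_{k,c})=B$.
\end{prop}

\begin{proof}
On symbols, $\chi\otimes1$ sets $\g$ equal to zero, and conjugation by $\psi$
has no effect. So if $D$ has order $m$, the degree $m$ symbol of
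$\RR_{k,c}(D)$ at $(x,y)$ is the value of the symbol of $D$ on the unique
covector at $\und x$ which vanishes along the orbit and restricts to $y$ on
$\cS$. This covector is $\iota(x,y)$. In other words, $\RR_{k,c}$ acts on
symbols by $\C[T^*R]^G\to A^G\xrightarrow{\rho}B$. Invariant symbols lift to
invariant operators, so $B\subseteq\gr(\im\RR_{k,c})$.

The ideal $I_{k,c}$ kills $\cF$, so $I_{k,c}^G\subseteq\ker\RR_{k,c}$ by
\eqref{restrict}. Now take a non--zero class in $D(R)^G/I_{k,c}^G$ and a
representative $D$ of least order $m$. Suppose that the symbol of $D$ is zero
in $A$. The entries of $\mu$ are symbols of elements of
$(\hat\tau-\chi)(\g)$, so some $D'\in I_{k,c}$ of order $m$ has the same symbol
as $D$. Projecting onto invariants, we may take $D'\in I_{k,c}^G$. Then $D-D'$
contradicts the choice of $m$. Hence the symbol of $D$ is non--zero in $A^G$.
Since $\rho$ is injective, $\RR_{k,c}(D)$ is non--zero and its principal symbol
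lies in $B$. This gives both remaining inclusions.
\end{proof}

\subsection{}\label{covariants}
To find the image we pass from functions to row vectors. Let $\cF_r$ be the
space of rows $\phi=(\phi_1,\ldots,\phi_n)$ of germs, at the point fixed in
\ref{radial}, such that
\begin{equation}\label{covariance}
\hat\tau(\xi)\phi=\chi(\xi)\phi-\phi\,\xi_r\qquad\text{for all }\xi\in\g.
\end{equation}
These are the semiinvariant germs with values in $V_r^*$. The arrows of the
double of $Q_\infty$ give operators
\begin{align*}
\nabla&:\cF\to\cF_0,&(\nabla F)_a&=\frac{\partial F}{\partial v_a},&
\sv&:\cF_0\to\cF,&\sv\phi&=\phi\,v,\\
\sY&:\cF_r\to\cF_{r-1},&
(\sY\phi)_a&=\ell\sum_b\frac{\partial\phi_b}{\partial(X_{r-1})_{ab}},&
\sX&:\cF_r\to\cF_{r+1},&\sX\phi&=\phi\,X_r.
\end{align*}
Indeed, $\partial/\partial v_a$ and $\partial/\partial(X_r)_{ab}$ transform
under $G$ as $j_a$ and $(Y_r)_{ba}$ do. Each formula is therefore a contraction
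of tensors, and defines a $G$--equivariant differential operator with
polynomial coefficients. In particular
$$D_{p,q}=\sv\,\sX^p\,\sY^q\,\nabla\in D(R)^G
\qquad\text{for }(p,q)\in\Lambda.$$

\subsection{}\label{key}
On the slice, $\sX$ and $\sY$ become the generators of the Cherednik algebra.

\begin{lem}
Let $f\in\C[\h]^{\Gamma_n}$, and let $F\in\cF$ be the germ with
$F|_\cS=\psi f$. For every word $w$ in two letters,
\begin{equation}\label{word}
\bigl(w(\sX,\sY)\nabla F\bigr)_a\big|_\cS=k\,\psi\,w(x_a,T_a)f.
\end{equation}
Consequently $\RR_{k,c}(D_{p,q})=kL_{p,q}$ for all $(p,q)\in\Lambda$.
\end{lem}

\begin{proof}
All the equations below hold on $\cS$. We first compute $\sY\phi$ for an
arbitrary $\phi\in\cF_r$, choosing the representative $1\leq r\leq\ell$.

Let $\xi$ be the matrix unit $E_{ab}$ placed at the vertex $s$. At points of
$\cS$,
\begin{equation}\label{field}
\hat\tau(\xi)=x_b\frac{\partial}{\partial(X_s)_{ab}}
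-x_a\frac{\partial}{\partial(X_{s-1})_{ab}}
+\delta_{s0}\frac{\partial}{\partial v_a},\qquad
\chi(\xi)=\delta_{ab}\bigl(\lambda_s+(k-1)\delta_{s0}\bigr).
\end{equation}
For $E_{aa}$, the sums of these two expressions over $s$ are
$\partial/\partial v_a$ and $k$. Semiinvariance therefore gives
\begin{equation}\label{vder}
\frac{\partial F}{\partial v_a}=kF,\qquad
\frac{\partial\phi_b}{\partial v_a}=(k-\delta_{ab})\phi_b.
\end{equation}
Fix $a$ and $b$, and put $u_s=\partial\phi_b/\partial(X_s)_{ab}$. By
\eqref{field} and \eqref{vder}, the $b$--th entry of \eqref{covariance} is
\begin{equation}\label{system}
x_au_{s-1}-x_bu_s=
\begin{cases}
\delta_{sr}\phi_a+k\delta_{s0}\phi_b&\text{if }a\neq b,\\
(\delta_{sr}-\lambda_s)\phi_a&\text{if }a=b.
\end{cases}
\end{equation}
We solve for $u_{r-1}$. Write $s=r+t$ with $0\leq t\leq\ell-1$. If $a\neq b$,
multiply \eqref{system} by $x_a^{\ell-1-t}x_b^t$ and sum over $t$. The left
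side telescopes, leaving
$$(x_a^\ell-x_b^\ell)\,u_{r-1}
=x_a^{\ell-1}\phi_a+kx_a^{r-1}x_b^{\ell-r}\phi_b.$$
If $a=b$, multiply \eqref{system} by $t$ and sum over $t$. This gives
$$x_a\Bigl(\sum_su_s-\ell u_{r-1}\Bigr)=-\beta_r\phi_a,$$
and here $\sum_su_s=\partial_a(\phi_a|_\cS)$ by the chain rule. Adding the
values of $\ell u_{r-1}$ over all $b$, we find
\begin{equation}\label{lax}
(\sY\phi)_a=\Bigl(\partial_a+\frac{\beta_r}{x_a}\Bigr)\phi_a
+\ell\sum_{b\neq a}
\frac{x_a^{\ell-1}\phi_a+kx_a^{r-1}x_b^{\ell-r}\phi_b}{x_a^\ell-x_b^\ell}.
\end{equation}

Now we prove \eqref{word} by induction on the length of $w$. For the empty word
it is \eqref{vder}. Assume it for $w$, and let $r\in\{1,\ldots,\ell\}$ be
congruent to the number of letters $\sX$ minus the number of letters $\sY$.
Then $\phi=w(\sX,\sY)\nabla F$ lies in $\cF_r$, and $\phi_a=k\psi f_a$ with
$f_a=w(x_a,T_a)f$. Since $X_r=\diag(x)$ on $\cS$, we have
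$(\sX\phi)_a=k\psi x_af_a$. By \eqref{lax} and \eqref{gauge},
\begin{equation}\label{gauged}
(\sY\phi)_a=k\psi\left(\partial_af_a+\frac{\beta_r-\beta_0}{x_a}f_a
-k\ell\sum_{b\neq a}
\frac{x_a^{\ell-1}f_a-x_a^{r-1}x_b^{\ell-r}f_b}{x_a^\ell-x_b^\ell}\right).
\end{equation}
We must check that the bracket is $T_af_a$. As $f$ is invariant,
$\sigma_a^mf_a=\eta^{mr}f_a$ and $s_{ab}^{(m)}f_a=\eta^{mr}f_b$. So by
\eqref{beta} the last term of \eqref{dunkl} contributes
$(\beta_r-\beta_0)f_a/x_a$. The middle term of \eqref{dunkl} contributes the
last term of the bracket, by the partial fraction identity
$$\sum_{m=0}^{\ell-1}\frac{\eta^{mi}}{x_a-\eta^mx_b}
=\frac{\ell\,x_a^{i-1}x_b^{\ell-i}}{x_a^\ell-x_b^\ell}\qquad(1\leq i\leq\ell)$$
for $i=\ell$ and $i=r$. This completes the induction.

Since $v=\mathbf{1}$ on $\cS$, the operator $\sv$ sums the entries of a row. So
\eqref{restrict} and \eqref{word} give
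$$\RR_{k,c}(D_{p,q})f=k\sum_ax_a^pT_a^qf=kL_{p,q}f$$
for all $f\in\C[\h]^{\Gamma_n}$. This algebra contains a system of local
coordinates at each point of $\hr$, namely $P_{\ell,0},\ldots,P_{n\ell,0}$.
Hence the two differential operators are equal.
\end{proof}

\subsection{}\label{main}
The next theorem and Lemma \ref{diffops} together prove Theorem
\ref{statement}.

\begin{thm}
For every $(k,c)$ we have $\im\RR_{k,c}=\im\theta_{k,c}$, and
$\theta_{k,c}^{-1}\circ\RR_{k,c}$ induces an algebra isomorphism
$$\left(D(R)/I_{k,c}\right)^G\xrightarrow{\ \sim\ }U_{k,c}.$$
\end{thm}

\begin{proof}
By Proposition \ref{kernel}, only the equality of the images remains to be
proved. Both images have associated graded space $B$, by that proposition and
\eqref{pbw}. It is therefore enough to show that one contains the other.

If $k\neq0$, Lemma \ref{key} shows that $\im\RR_{k,c}$ contains the generators
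$L_{p,q}$ of $\im\theta_{k,c}$, and we are done.

For $k=0$, fix $c$. We claim that if a polynomial $M\in D(\hr)[k]$ satisfies
$M(k)\in\im\theta_{k,c}$ for all $k\neq0$, then $M(0)\in\im\theta_{0,c}$. We
use induction on the largest order $m$ of a coefficient of $M$, starting from
$M=0$. The degree $m$ symbol of $M(k)$ is a polynomial in $k$ whose values for
$k\neq0$ lie in $B$. So its coefficients lie in $B$, and it is a
$\C[k]$--linear combination of products $P_{\alpha_1}\cdots P_{\alpha_d}$ of
degree $m$. The same combination $N$ of the products
$L_{\alpha_1}\cdots L_{\alpha_d}$ belongs to $D(\hr)[k]$, and
$N(k)\in\im\theta_{k,c}$ for every $k$. As $M-N$ has order less than $m$, the
claim follows.

Taking $M(k)=\RR_{k,c}(D)$ for $D\in D(R)^G$, we obtain
$\im\RR_{0,c}\subseteq\im\theta_{0,c}$.
\end{proof}

\subsection{Normalisation}\label{normalisation}
The twist $nk$, the convention $\hat\tau(\id)=\EE$ and the characters in
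\ref{diffops} are those of \cite[3.5, 3.6]{G}, where $\lambda_r-\delta_{r0}$ is
called $C_r$. Up to the choice of a generator of $C_\ell$, the relations
printed in \cite[3.3]{G} have $k/2$ and $c_m$ where \ref{cherednik} has $-k$
and $-c_m$. This is an invertible linear relabelling of the same family. So
Theorem \ref{statement} covers every Cherednik algebra and every character
considered there.

Some relabelling is unavoidable. Take $n=\ell=2$ and $(k,c)=(-1,0)$. The
printed relations then have a one--dimensional module on which $\Gamma_n$ acts
trivially, so their spherical algebra is not simple. By Theorem \ref{main},
however, the reduction is a spherical algebra of type $B_2$ with integral
parameters, and such algebras are simple, \cite[Section 3]{BEG}.

\section{Application: The deformed Harish--Chandra homomorphism}

\subsection{}
As $R=\rp(Q,n\delta)\times\C^n$, the algebra $D(\rp(Q,n\delta))^{PG}$ is a
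subalgebra of $D(R)^G$. Up to the labelling of the parameters, the restriction
of $\RR_{k,c}$ to it is the twisted radial part map of \cite{Ob}. We recover
the main theorem of that paper.

\begin{cor}[Oblomkov]
For every $(k,c)$, the homomorphism $\RR_{k,c}$ maps
$D(\rp(Q,n\delta))^{PG}$ onto $\im\theta_{k,c}$.
\end{cor}

\begin{proof}
The image lies in $\im\theta_{k,c}$ by Theorem \ref{main}. For
$(p,q)\in\Lambda$, the invariant function $\ell^q\Tr(1_0X^pY^q)$ involves
neither $v$ nor $j$, so it is the symbol of an invariant operator on
$\rp(Q,n\delta)$. The radial part of this operator has symbol $P_{p,q}$. These
symbols generate $B$, so the inclusion is an equality by \eqref{pbw}.
\end{proof}

\begin{remark}
We have allowed $\ell=1$ throughout. The argument therefore also proves the
corresponding theorems of \cite{EG} and \cite{GG} for the symmetric group.
\end{remark}

\end{document}
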